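# A short proof of the nonunital Dixmier trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carey, Gayral, Rennie and Sukochev proved that the Dixmier trace of a product $aG$, with $G$ not necessarily compact, is a generalised residue of a zeta function and a generalised limit of a heat trace. We give a short, elementary proof in the full semifinite setting. For a projection $a$, the formula follows from a trace inequality proved by scalar Hölder and Jensen estimates. The general case follows by expanding $a$ in binary. The proof needs no commutator hypothesis. It also improves their main trace-norm estimate from $o((s-1)^{-1})$ to the optimal $O(1)$.

## 1. Introduction

### Notation

Let $\mathcal N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Write $\mu_t(T)$ for the generalised singular values [FK], so that $\|T\|_s^s=\tau(|T|^s)=\int_0^\infty\mu_t(T)^s\,dt$. The Dixmier ideal is

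$$
\mathcal Z=\Big\{T\in\mathcal N:\ \|T\|_{\mathcal Z}:=\sup_{t>0}\frac1{\log(1+t)}\int_0^t\mu_u(T)\,du<\infty\Big\}.
$$

It is a Banach ideal, with $\|T^*\|_{\mathcal Z}=\|T\|_{\mathcal Z}$ and $\|xTy\|_{\mathcal Z}\le\|x\|\,\|T\|_{\mathcal Z}\,\|y\|$. Let $\mathcal Z^0$ be the closure of the trace class in $\mathcal Z$.

By definition, $\mu(T)$ is submajorised by $\|T\|_{\mathcal Z}(1+t)^{-1}$. The Hardy–Littlewood–Pólya inequality therefore gives

$$
(s-1)\|T\|_s^s\le\|T\|_{\mathcal Z}^s\qquad(s>1).\tag{1}
$$

Let $\omega$ be a generalised limit, that is, a state on $L^\infty(0,\infty)$ extending the limit at infinity. Assume that $\omega$ is invariant under $t\mapsto t^\alpha$ for all $\alpha>0$. Then $\tilde\omega(f):=\omega(f\circ\log)$ is a dilation invariant generalised limit. Both can be applied to any function that is defined and bounded near infinity. This class includes the pairs $(\omega,\tilde\omega)$ of [CRSS, Theorem 4.11], which are those used in [CGRS].

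The Dixmier trace is

$$
\tau_\omega(T)=\omega\text{-}\lim_{t\to\infty}\frac1{\log(1+t)}\int_0^t\mu_u(T)\,du\qquad(0\le T\in\mathcal Z).
$$

It extends to a bounded linear functional on $\mathcal Z$ with $\tau_\omega(xT)=\tau_\omega(Tx)$ for $x\in\mathcal N$. One often also assumes that $\omega$ is dilation invariant. As observed in [SUZ], the usual proof of additivity works without this, because $2t\le t^\alpha$ eventually when $\alpha>1$.

The classical residue formula for a single operator is

$$
\tau_\omega(T)=\tilde\omega\text{-}\lim_{r\to\infty}\frac1r\,\tau(T^{1+1/r})\qquad(0\le T\in\mathcal Z);\tag{2}
$$

see [CPS], [CRSS, Theorem 4.11] and [SUZ]. It is an input both here and in [CGRS]. For completeness we prove it in Section 4.

Fix a positive injective $G\in\mathcal N$. For $0\le a\in\mathcal N$ put

$$
\zeta_a(s)=\tau(a^{1/2}G^sa^{1/2})=\tau(G^{s/2}aG^{s/2}),\qquad h_a(t)=\tau(a^{1/2}e^{-tG^{-1}}a^{1/2}).
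$$

For self-adjoint $a$ with positive and negative parts $a_\pm$, put $\zeta_a=\zeta_{a_+}-\zeta_{a_-}$ and $h_a=h_{a_+}-h_{a_-}$ whenever the terms are finite.

### Previous results

The problem is to compute $\tau_\omega(aG)$ from $\zeta_a$ or $h_a$. The unital case $G\in\mathcal Z$ is treated in [CPS, CRSS], and algebras with local units in [R, GGISV]. The general result is the main theorem of Carey, Gayral, Rennie and Sukochev [CGRS, Theorem 5.14 and the formula following it].

**Theorem (CGRS).** *Let $a\in\mathcal N$ be self-adjoint. Suppose that for some $0<\delta<1/2$, both operators $b=a_\pm^{1/2-\delta}$ satisfy*

$$
\sup_{1<s\le2}(s-1)\,\tau(bG^sb)<\infty,\qquad [G,b]\in\mathcal Z^0.\tag{H}
$$

*Then $aG\in\mathcal Z$ and*

$$
\tau_\omega(aG)=\tilde\omega\text{-}\lim_{r\to\infty}\frac1r\,\zeta_a\Big(1+\frac1r\Big),\tag{3}
$$

$$
\tau_\omega(aG)=\omega\text{-}\lim_{\lambda\to\infty}\frac1{\log\lambda}\int_{1/\lambda}^1h_a(t)\,dt.\tag{4}
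$$

*In particular, if $\lim_{s\downarrow1}(s-1)\zeta_a(s)$ exists, it equals $\tau_\omega(aG)$.*

The first condition in (H) is written $b\in B_\zeta$ in [CGRS]. The function in (4) is the Cesàro mean of $\lambda^{-1}h_a(\lambda^{-1})$ used there.

The original proof rests on [CGRS, Proposition 5.4], which says that for $a\ge0$ satisfying (H),

$$
\big\|a^{1/2}G^sa^{1/2}-(a^{1/2}Ga^{1/2})^s\big\|_1=o\big((s-1)^{-1}\big)\qquad(s\downarrow1).\tag{5}
$$

That estimate takes ten lemmas and two interlocking approximations of $a$. It uses complex interpolation of Marcinkiewicz spaces, the Birman–Koplienko–Solomyak inequality, resolvent integrals, and commutator estimates of Potapov and Sukochev.

Later results have a different scope.

- For $\mathcal N=B(H)$, [LMSZ, Theorem 1.3.20] proves the residue formula when the ordinary limit exists. It assumes that $aG$ is weak trace class, that $[G,a^{1/2}]$ is trace class, and that $\|a^{1/2}G^s\|_1=o((s-1)^{-2})$.
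- Hekkelman and McDonald [HM, Section 3] replace the last condition by the requirement that $a^{1/4}G$ be weak trace class.
- Sukochev and Zanin [SZ], and Ponge [P] in the unital case, compare complex powers for spectral triples by operator integrals.

These statements do not cover the CGRS theorem, and I know of no earlier simpler proof of it in full generality.

### What is new

The main contribution is the proof in Sections 2 and 3, which uses none of the tools listed after (5). It gives a stronger theorem, with a single hypothesis.

**Theorem A.** *Let $a\in\mathcal N$ be self-adjoint, and suppose that*

$$
|a|^\theta G\in\mathcal Z\quad\text{for some }0<\theta<1.\tag{H$'$}
$$

*Then $aG\in\mathcal Z$, $\zeta_{a_\pm}(s)=O((s-1)^{-1})$ as $s\downarrow1$, and (3) and (4) hold. Moreover, (H) implies (H$'$).*

Our proof bypasses (5), but the same trace inequality sharpens it.

**Theorem B.** *If $a\ge0$ satisfies (H$'$), then the left side of (5) is $O(1)$ as $s\downarrow1$.*

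Section 5 shows that (H$'$) is strictly weaker than (H), that $\theta=1$ cannot be allowed, and that $O(1)$ is optimal.

## 2. A trace inequality

**Lemma 1.** *Let $G\in\mathcal N$ be any positive operator, let $x\in\mathcal N$ satisfy $\|x\|\le1$, and let $1<s<2$. Then*

$$
(x^*Gx)^s\le x^*G^sx,\tag{6}
$$

$$
\tau(x^*G^sx)\le\tau\big((x^*Gx)^s\big)+8(s-1)\|Gx\|_s^s.\tag{7}
$$

Inequality (6) is the standard operator Jensen inequality [HP]. The reverse estimate (7) is in the spirit of Laptev and Safarov's estimate [LS] for functions with bounded second derivative. The idea of its proof is to compute the trace in an approximate eigenbasis of $|Gx|$.

*Proof.* Put $\varepsilon=s-1$ and $X=G^{1/2}x$. Since $XX^*\le G$ and $t^\varepsilon$ is operator monotone,

$$
(X^*X)^s=X^*(XX^*)^\varepsilon X\le X^*G^\varepsilon X.
$$

This is (6).

For (7), put $A=x^*Gx$ and $T=|Gx|$, so that $T^2=x^*G^2x$. We may assume $\tau(T^s)<\infty$. If $\varphi$ is a state on $\mathcal N$, then $f\mapsto\varphi(x^*f(G)x)$ is a positive measure on the spectrum of $G$. Hence

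$$
\begin{aligned}
\varphi(x^*G^sx)&\le\varphi(A)^{1-\varepsilon}\,\varphi(T^2)^\varepsilon\\
&\le\tfrac{1-\varepsilon}{s}\,\varphi(A)^s+\tfrac{2\varepsilon}{s}\,\varphi(T^2)^{s/2}\\
&\le\varphi(A^s)+2\varepsilon\,\varphi(T^2)^{s/2}.
\end{aligned}
$$

The three steps are Hölder's inequality for $t^s=t^{1-\varepsilon}(t^2)^\varepsilon$, the weighted arithmetic–geometric mean inequality, and the scalar Jensen inequality.

The projections $Q_n=1_{(2^n,2^{n+1}]}(T)$, $n\in\mathbb Z$, have finite trace. When $Q_n\ne0$, take $\varphi(y)=\tau(Q_nyQ_n)/\tau(Q_n)$. Then $\varphi(T^2)^{s/2}\le2^{(n+1)s}\le4\varphi(T^s)$, so

$$
\tau(Q_nx^*G^sxQ_n)\le\tau(Q_nA^sQ_n)+8\varepsilon\,\tau(Q_nT^sQ_n).
$$

The positive operators $x^*G^sx$, $A^s$ and $T^s$ all vanish on $\ker T=\ker Gx$, and $\sum_nQ_n$ is the projection onto $(\ker T)^\perp$. Summing over $n$ gives (7). ∎

## 3. Proof of the residue formula

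We prove all of Theorem A here except (4), which follows from (3) by the classical argument in Section 4.

**Step 1: projections.** Let $P$ be a projection with $PG\in\mathcal Z$. Lemma 1 and (1) give

$$
0\le\zeta_P(s)-\tau\big((PGP)^s\big)\le8\|PG\|_{\mathcal Z}^s\qquad(1<s<2).
$$

A bounded difference does not affect the residue, and $\tau_\omega(PG)=\tau_\omega(PGP)$. So (2), applied to $PGP$, proves (3) for $a=P$. Using (1) once more, we also get

$$
(s-1)\zeta_P(s)\le9\|PG\|_{\mathcal Z}^s\qquad(1<s<2).\tag{8}
$$

**Step 2: binary expansion.** Assume (H$'$). Multiplying by spectral projections of $a$ shows that $a_\pm^\theta G\in\mathcal Z$. Treating $a_\pm$ separately and rescaling, we may assume that $a\ge0$ and $\|a\|<1$.

Let $d_k(t)\in\{0,1\}$ be the $k$-th binary digit of $t\in[0,1)$. Then $P_k=d_k(a)$ is a projection, and

$$
a=\sum_{k\ge1}2^{-k}P_k.
$$

Since $d_k(t)=0$ for $t<2^{-k}$, we can write $P_k=y_ka^\theta$ with $\|y_k\|\le2^{k\theta}$. Thus

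$$
\|P_kG\|_{\mathcal Z}\le2^{k\theta}\|a^\theta G\|_{\mathcal Z}.\tag{9}
$$

As $\theta<1$, the series $aG=\sum_k2^{-k}P_kG$ converges in $\mathcal Z$. By continuity of $\tau_\omega$ and normality of $\tau$,

$$
\tau_\omega(aG)=\sum_{k\ge1}2^{-k}\tau_\omega(P_kG),\qquad
(s-1)\zeta_a(s)=\sum_{k\ge1}2^{-k}(s-1)\zeta_{P_k}(s).
$$

Fix $s_0\in(1,2)$ with $\theta s_0<1$. By (8) and (9), the $k$-th term of the second series is at most $C\,2^{-k(1-\theta s_0)}$ for all $s\in(1,s_0]$. That series is therefore bounded and uniformly convergent on $(1,s_0]$. We may put $s=1+1/r$ and apply $\tilde\omega$ term by term. By Step 1, the result is the first series. This proves (3).

**Step 3: (H) implies (H$'$).** Let $b=a_\pm^{1/2-\delta}$ satisfy (H). By (6), applied to a scalar multiple of $b$, there is $C\ge1$ such that $\|bGb\|_s^s\le C/(s-1)$ for $1<s<2$. For $t>e$ take $s=1+1/\log t$. Hölder's inequality gives

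$$
\int_0^t\mu_u(bGb)\,du\le t^{(s-1)/s}\,\|bGb\|_s\le eC\log t.
$$

Since $bGb$ is bounded, it lies in $\mathcal Z$. Therefore

$$
a_\pm^{1-2\delta}G=bGb+b[b,G]\in\mathcal Z.
$$

Adding the two signs gives (H$'$) with $\theta=1-2\delta$. ∎

## 4. The heat trace and the single-operator formula

Both (4) and (2) follow from the weak\* Karamata theorem of [CPS, Theorem 2.2]. This material is classical. We include proofs so that no residue formula has to be taken on trust.

**Lemma 2.** *Let $\beta:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\beta(0)=0$. Suppose that*

$$
K(r)=\frac1r\int_0^\infty e^{-u/r}\,d\beta(u)
$$

*is bounded for large $r$. Then so is $\beta(r)/r$, and the two functions have the same $\tilde\omega$-limit.*

*Proof.* Restricting the integral to $[0,r]$ gives $\beta(r)/r\le eK(r)$. Thus $\beta(u)\le C(1+u)$ for all $u$. Let $L=\tilde\omega\text{-}\lim_r\beta(r)/r$. By dilation invariance, $\tilde\omega\text{-}\lim_r\beta(vr)/r=vL$ for each $v\ge0$. By Tonelli's theorem,

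$$
K(r)=\int_0^\infty e^{-v}\,\frac{\beta(vr)}r\,dv.
$$

Replace $v$ inside $\beta$ by $\lfloor nv\rfloor/n$ and by $\lceil nv\rceil/n$. This bounds $K(r)$ below and above by series that converge uniformly for $r\ge1$. Applying $\tilde\omega$ term by term gives

$$
L\int_0^\infty e^{-v}\frac{\lfloor nv\rfloor}n\,dv\le\tilde\omega(K)\le L\int_0^\infty e^{-v}\frac{\lceil nv\rceil}n\,dv.
$$

Both bounds tend to $L$ as $n\to\infty$. ∎

**Proof of (2).** Put $\mu(t)=\mu_t(T)$ and $w(t)=(1+t)^{-1}$. The function $z(r)=r^{-1}\tau(T^{1+1/r})$ is bounded for $r\ge1$ by (1). Take

$$
\beta(u)=\int_0^{e^u-1}\mu\,dt,\qquad\text{so that}\qquad K(r)=\frac1r\int_0^\infty\mu\,w^{1/r}\,dt.
$$

Integrating Young's inequality $\mu w^{1/r}\le\mu^{1+1/r}+r^{-1}w^{1+1/r}$ gives $K(r)\le z(r)+1/r$. So Lemma 2 applies and yields

$$
\tau_\omega(T)=\tilde\omega(K)\le\tilde\omega(z).
$$

Conversely, $t\mu(t)\le\|T\|_{\mathcal Z}\log(1+t)$. Hence for each $c>1$ there is $C>0$ with $\mu\le Cw^{1/c}$. It follows that $z(r)\le C^{1/r}c\,K(cr)$, and so $\tilde\omega(z)\le c\,\tau_\omega(T)$. Let $c\downarrow1$. ∎

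**Proof of (4).** We may assume $a\ge0$. The spectral theorem and Tonelli's theorem give

$$
\int_0^\infty t^{1/r}h_a(t)\,dt=\Gamma(1+1/r)\,\zeta_a(1+1/r),
$$

which is $O(r)$ by Step 2. The integral over $[1,\infty)$ decreases with $r$, so it is $O(1)$. Take $\beta(u)=\int_{e^{-u}}^1h_a(t)\,dt$. Then

$$
K(r)=\frac1r\int_0^1t^{1/r}h_a(t)\,dt=\frac1r\,\zeta_a(1+1/r)+o(1).
$$

By (3) and Lemma 2, $\tau_\omega(aG)=\omega\text{-}\lim_\lambda\beta(\log\lambda)/\log\lambda$. This is (4). ∎

This completes the proof of Theorem A, and with it the CGRS theorem.

## 5. The sharp trace-norm estimate

Nothing in this section is needed for Theorem A.

**Proof of Theorem B.** Put $S=a^{1/2}Ga^{1/2}$. By (6) and Theorem A, $\tau(S^s)=O((s-1)^{-1})$. Since $c^s-c=O(s-1)$ for fixed $c>0$, the assertion is unchanged when $a$ is replaced by $ca$. So assume $\|a\|\le1$. By (6), the operator in (5) is then positive, and its trace norm is $\zeta_a(s)-\tau(S^s)$.

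For $j\ge0$ put

$$
E_j=1_{(2^{-j-1},2^{-j}]}(a),\qquad x_j=2^{j/2}a^{1/2}E_j.
$$

Then $\|x_j\|\le1$ and, as in (9), $\|Gx_j\|_{\mathcal Z}\le2^{(j+1)\theta}\|a^\theta G\|_{\mathcal Z}$. Since $a=\sum_j2^{-j}x_j^2$,

$$
\zeta_a(s)=\sum_j2^{-j}\tau(x_jG^sx_j).
$$

By (6), applied to $S$ and $E_j$,

$$
\tau(S^s)\ge\sum_j\tau\big((E_jSE_j)^s\big)=\sum_j2^{-js}\,\tau\big((x_jGx_j)^s\big).
$$

Subtract, and use (7), the bound $\|x_jGx_j\|_s\le\|Gx_j\|_s$, and (1):

$$
\begin{aligned}
\zeta_a(s)-\tau(S^s)&\le\sum_j2^{-j}\big(1-2^{-j(s-1)}+8(s-1)\big)\|Gx_j\|_s^s\\
&\le\sum_j2^{-j}(j+8)\,\|Gx_j\|_{\mathcal Z}^s.
\end{aligned}
$$

With $s_0$ as in Step 2, the last sum is bounded for $1<s\le s_0$, because $\theta s_0<1$. ∎

**Examples.** We use the ordinary operator trace and $D=\operatorname{diag}(1/n)_{n\ge1}$.

1. *(H$'$) is strictly weaker than (H).* Take
$$
G=D\otimes\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad a=1\otimes\begin{pmatrix}1&0\\0&0\end{pmatrix}.
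$$
Then (H$'$) holds. Every positive power of $a$ equals $a$, and $|[G,a]|=D\otimes1\notin\mathcal Z^0$. So (H) fails.

2. *Theorem A fails for $\theta=1$.* Take $a=G=D^{1/2}$. Then $aG\in\mathcal Z$ and $\tau_\omega(aG)=1$, whereas
$$
(s-1)\zeta_a(s)=(s-1)\sum_nn^{-(1+s)/2}\longrightarrow2.
$$

3. *The bound $O(1)$ is optimal.* Take $G=D$ and $a=c1$ with $0<c<1$. The left side of (5) is $(c-c^s)\sum_nn^{-s}$, which tends to $c\log(1/c)>0$.

## References

[CGRS] A. L. Carey, V. Gayral, A. Rennie, F. A. Sukochev, *Integration on locally compact noncommutative spaces*, J. Funct. Anal. 263 (2012), 383–414. Statement numbers refer to arXiv:0912.2817.

[CPS] A. L. Carey, J. Phillips, F. A. Sukochev, *Spectral flow and Dixmier traces*, Adv. Math. 173 (2003), 68–113.

[CRSS] A. L. Carey, A. Rennie, A. Sedaev, F. A. Sukochev, *The Dixmier trace and asymptotics of zeta functions*, J. Funct. Anal. 249 (2007), 253–283.

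[FK] T. Fack, H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986), 269–300.

[GGISV] V. Gayral, J. M. Gracia-Bondía, B. Iochum, T. Schücker, J. C. Várilly, *Moyal planes are spectral triples*, Comm. Math. Phys. 246 (2004), 569–623.

[HM] E.-M. Hekkelman, E. McDonald, *A general Dixmier trace formula for the density of states on open manifolds*, SIGMA 20 (2024), 007; arXiv:2304.13272.

[HP] F. Hansen, G. K. Pedersen, *Jensen's inequality for operators and Löwner's theorem*, Math. Ann. 258 (1982), 229–241.

[LMSZ] S. Lord, E. McDonald, F. Sukochev, D. Zanin, *Singular Traces, Volume 2: Trace Formulas*, De Gruyter, 2023.

[LS] A. Laptev, Yu. Safarov, *Szegő type limit theorems*, J. Funct. Anal. 138 (1996), 544–559.

[P] R. Ponge, *Noncommutative geometry, spectral asymptotics, and semiclassical analysis, II. Operator-theoretic tools*, arXiv:2611.25392.

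[R] A. Rennie, *Summability for nonunital spectral triples*, K-Theory 31 (2004), 71–100.

[SUZ] F. Sukochev, A. Usachev, D. Zanin, *Dixmier traces generated by exponentiation invariant generalised limits*, J. Noncommut. Geom. 8 (2014), 321–336.

[SZ] F. Sukochev, D. Zanin, *The Connes character formula for locally compact spectral triples*, Astérisque 445 (2023); arXiv:1803.01551.
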